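# Ising models on hierarchical lattices: absolutely continuous Lee–Yang distributions and an exact formula on the Sierpinski gasket

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the limiting distribution of Lee–Yang zeros of the Ising ferromagnet is absolutely continuous, at every finite positive temperature, on the diamond hierarchical lattices, the spider web and the Sierpinski gasket. On the gasket its support is a Cantor set, on which the distribution is equivalent to Lebesgue measure. We label all the gaps of this set and show that its length, in the variable $\sin(\theta/2)\in[0,1]$, is exactly $1-e^{-4J/T}$.

## 1. Introduction

On a hierarchical lattice the renormalization group is generated by a rational map, so zeros of the partition function can be studied by iteration [2, 3]. De Simoi [1] computed this map in a magnetic field for the diamond lattices $\mathrm{DHL}_b$, the spider web (or Apollonian network [4]) and the Sierpinski gasket. He also plotted the Lee–Yang zeros of $\mathrm{DHL}_2$ and of the gasket numerically. The plots are very irregular, and parts of them were attributed to *finitely renormalizable* interactions, that is, to preimages of the indeterminacy set.

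The closest rigorous result is due to Bleher, Lyubich and Roeder [5]. For $\mathrm{DHL}_2$, with a field proportional to the valence, they proved that the limiting distribution is absolutely continuous and described its density in detail. Their sequel [6] proves equidistribution on further lattices. On the Cayley tree, by contrast, the distribution is not absolutely continuous [7]. For the gasket, the zero-field recursion and its Fisher zeros are well understood [8, 9, 10]. In a complex field, edge exponents have been computed on several fractals [11, 12], and Cantor-like patterns have been observed numerically [12]. We know of no earlier result on the type of the gasket's Lee–Yang distribution or on the length of its support.

We use the coordinates of [1]: the interaction $\zeta=e^{2J/T}$ and the uniform field $h=e^{i\theta}$. Throughout, $1<\zeta<\infty$, and $\mu$ is the limiting distribution of the zeros, regarded as a probability measure on $[-\pi,\pi]$.

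**Theorem 1.** *The measure $\mu$ is absolutely continuous for $\mathrm{DHL}_b$ with any $b\ge2$, for the wider class of lattices in section 3, for the spider web and for the Sierpinski gasket. In all cases other than the gasket, $\mu$ is carried by an open set on which it has a continuous positive density.*

**Theorem 2.** *For the Sierpinski gasket, let $\Sigma$ be the support of $\mu$.*

1. *$\Sigma$ is a Cantor set. The values of $\mu([0,\theta])$ on its gaps in $[0,\pi]$ are exactly the numbers $2j/3^n\in[0,1/2)$, with $j,n$ non-negative integers.*
2. *$\mu$ is equivalent to Lebesgue measure restricted to $\Sigma$.*
3. *$\displaystyle\int_\Sigma\cos(\theta/2)\,d\theta=4(1-\zeta^{-2})$.*

For the linear chain the support is a single arc and the same integral equals $4(1-\zeta^{-1})$. The gasket is paramagnetic at every positive temperature. Nevertheless, we show that at almost every point of $\Sigma$ renormalization drives it to zero temperature along a transient random walk. We also find that no interaction with $\zeta>1$ is finitely renormalizable, which corrects the interpretation of the plots in [1].

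Section 2 sets up the common method. We then treat the diamond lattices (section 3), the spider web (section 4) and the gasket (section 5). The dynamical estimates for the gasket are in the appendix. All results concern the Ising case $q=2$.

## 2. Analytical approach

A *decoration* $\mathscr D$ is a connected hypergraph with $d\ge2$ edges of rank $r\in\{2,3\}$, with $r$ external and $m\ge1$ internal vertices. We assume that every permutation of the external vertices extends to a symmetry. Let $\Gamma_0$ be a single edge, carrying one bond if $r=2$ and a triangle of bonds if $r=3$. We obtain $\Gamma_{n+1}$ by replacing each edge of $\mathscr D$ with $\Gamma_n$.

A bond has weight $1$ if its spins agree and $1/\zeta$ otherwise. A spin $\sigma=\pm1$ has weight $h^{\sigma/2}$. Let $z_n(\sigma_1,\dots,\sigma_r)$ be the partition function of $\Gamma_n$ with fixed external spins, omitting their field weights. Write $A_n$ for its value when all external spins are $+$, and $B_n$ for its value when exactly one is $-$. Put
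$$p_n(\theta,x)=\sum_\sigma z_n(\sigma)\,x^{\#\{i:\,\sigma_i=-1\}},\qquad \rho_n=|B_n/A_n|.$$
The full partition function is $h^{r/2}p_n(\theta,1/h)$. For real $\theta$, reversing the external spins conjugates $z_n$.

A dot denotes $d/d\theta$, and $|E|$ is the Lebesgue measure of a set $E$. Constants $c,C>0$ do not depend on $n$.

The Lee–Yang theorem [13] says that the polynomial
$$\sum_\sigma\zeta^{-\#\{\text{disagreeing bonds}\}}\prod_{v:\,\sigma_v=-1}x_v$$
does not vanish when all $|x_v|<1$. We need a known strengthening.

**(LY)** *On a connected graph this polynomial does not vanish if all $|x_v|\le1$ and some $|x_v|<1$.*

Indeed, suppose it vanishes at such a point, and let $S=\{v:|x_v|<1\}$. By Hurwitz's theorem it still vanishes when the variables in $S$ are set to $0$. This deletes $S$ and multiplies the variables of its neighbours by factors smaller than $1$. Each remaining component contains such a neighbour, so induction on the number of vertices gives a contradiction.

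The next lemma follows the use of Lee–Yang theorems with boundary conditions in [5].

**Lemma 2.1.**

(a) *$A_n\neq0$ for $|h|\ge1$, and the vector $z_n$ is non-zero for every $h\in\mathbb C^*$. Thus no interaction with $\zeta>1$ is finitely renormalizable.*

(b) *For real $\theta$, the roots of $p_n$ are distinct points $e^{i\omega_j}$ of the unit circle, with $\dot\omega_j\ge0$. Moreover $\rho_n<1$. If $\alpha_n$ is the continuous argument of $A_n$ with $\alpha_n(0)=0$, then*
$$2\dot\alpha_n=\sum_j\dot\omega_j,\qquad \Big|\frac{d}{d\theta}\frac{B_n}{A_n}\Big|\le\dot\alpha_n. \tag{1}$$

(c) *There is a continuous non-decreasing function $\alpha$ with $|\alpha_n-d^n\alpha|\le C_0$ on $[-\pi,\pi]$. The limiting distribution exists, and $\mu(I)=\frac{d-1}{\pi m}\Delta_I\alpha$, where $\Delta_I$ denotes the increment over an interval $I$.*

*Proof.* For (a), apply (LY) with the external variables equal to $0$. For $|h|<1$, reverse all spins.

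For real $\theta$, the polynomial $p_n$ is self-inversive and has no root in the open disc, so its roots lie on the circle. If $x_0$ were a double root, the multiaffine polynomial in the external variables would vanish at $(x_0,\dots,x_0,0)$, contrary to (LY). For $\operatorname{Im}\theta<0$ the roots have modulus at least $1$, which gives $\dot\omega_j\ge0$. The rest of (b) follows from
$$\prod_je^{i\omega_j}=(-1)^rA_n/\bar A_n,\qquad \sum_je^{-i\omega_j}=-rB_n/A_n .$$

For (c), give the internal vertices of $\mathscr D$ a separate field variable $y$. Then
$$A_{n+1}=h^{m/2}A_n^d\,Q(1/h), \tag{2}$$
where $Q(y)$ is a polynomial of degree at most $m$, depending on $n$ and $\theta$, with $Q(0)=1$. By (LY) it has no zero in the closed disc, so its argument there is bounded by $m\pi/2$. Hence $|\alpha_{n+1}-d\alpha_n|\le m\pi$, and $d^{-n}\alpha_n$ converges as stated.

The zeros of the partition function solve $\theta+\omega_j(\theta)\in2\pi\mathbb Z$. By (1), an interval $I$ contains $\pi^{-1}\Delta_I\alpha_n+O(1)$ of them. Their total number is $m(d^n-1)/(d-1)+r$. ∎

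Lebesgue's density theorem, in the coordinate $\alpha$, gives the following criterion.

**(D)** *Let $E$ be a Borel set and $I_0$ an interval. Suppose there are $L,c>0$ such that, for all large $n$, every interval $I\subset I_0$ with $\mu(I)=Ld^{-n}$ has $\mu(E\cap I)\ge cd^{-n}$. Then $\mu(I_0\setminus E)=0$.*

**Definition 2.2.** A decoration is *2-edge-connected* if every non-constant spin configuration on it is non-constant on at least two edges. The *zero-temperature basin* is $O=\{\theta:\rho_n(\theta)\to0\}$.

**Proposition 2.3.** *Let $\mathscr D$ be 2-edge-connected. Then $O$ is open and $\mu$ has a continuous positive density on $O$. Moreover, $\mu(O)=1$ if the following holds:*

**(H)** *For every $\eta>0$ there is $k$ such that, for all $n$, every interval with $\Delta_I\alpha_n\ge2\pi$ contains a point where $\rho_{n+k}\le\eta$.*

*Proof.* By (1), each ratio $z_n(\sigma)/A_n$ has derivative at most $3\dot\alpha_n$ in modulus. The ratio itself has modulus $1$ for constant $\sigma$ and $\rho_n$ otherwise. Both $Q(1/h)-1$ and $B_{n+1}h^{-m/2}A_n^{-d}$ are sums of monomials in these ratios and $1/h$. Each monomial has at least two factors of modulus $\rho_n$. For small $\rho_n$, equation (2) therefore gives
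$$\rho_{n+1}\le C\rho_n^2,\qquad \alpha_{n+1}=d\alpha_n+\frac{m\theta}{2}+\varepsilon_n, \tag{3}$$
with $|\varepsilon_n|\le C\rho_n^2$ and $|\dot\varepsilon_n|\le C\rho_n^2+C\rho_n\dot\alpha_n$.

Thus $O$ is open, and $\rho_n\to0$ geometrically and locally uniformly on $O$. The functions $f_n=d^{-n}\dot\alpha_n\ge0$ satisfy
$$f_{n+1}=(1+O(\rho_n))f_n+d^{-n-1}\big(m/2+O(\rho_n^2)\big).$$
They therefore converge locally uniformly on $O$ to a positive function, which is $\dot\alpha$.

Now assume (H) and fix a small $\eta$. Let $\mu(I)=Ld^{-n}$ with $L$ large. The middle third of $I$, in the sense of $\mu$, contains a point where $\rho_N\le\eta$, with $N=n+k$. Let $I'\subset I$ start at this point and satisfy $\Delta_{I'}\alpha_N=\eta$. By (1), $\rho_N\le2\eta$ on $I'$, so $I'\subset O$. Summing (3) gives
$$d^N\Delta_{I'}\alpha\ge\eta-C\eta^2\ge\eta/2 .$$
Hence (D) applies. ∎

## 3. Diamond hierarchical lattices

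Let $\mathscr D$ be any 2-edge-connected decoration of rank 2 that contains a *branch*. By this we mean a path of $\ell\ge2$ edges joining the external vertices, whose intermediate vertices belong to no other edge. The rest of $\mathscr D$ is arbitrary. This class contains all Migdal–Kadanoff lattices with $b\ge2$ branches, and in particular $\mathrm{DHL}_b$, for which $\ell=2$.

The branch contributes a factor to $B_{n+1}$, namely the off-diagonal entry of $M_n^\ell$, where
$$M_n=\begin{pmatrix}h^{1/2}A_n&B_n\\ B_n&h^{-1/2}\bar A_n\end{pmatrix}.$$
Suppose that
$$\cos(\alpha_n+\theta/2)=\sqrt{1-\rho_n^2}\,\cos(\pi/\ell).$$
Then the eigenvalues of $M_n$ are $\sqrt{\det M_n}\,e^{\pm i\pi/\ell}$. Hence $M_n^\ell$ is scalar and $B_{n+1}=0$. By the intermediate value theorem this happens in every interval with $\Delta_I\alpha_n\ge2\pi$. So (H) holds, and Theorem 1 follows for these lattices.

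In [1] an additional field is attached to both ends of each bond of $\mathrm{DHL}_b$. This changes only $A_0$ and the normalizing constant of $\mu$, and the proof is the same.

## 4. Spider web

The decoration has one internal vertex, which forms an edge with each pair of the three external vertices. In a non-constant configuration some external spin differs from the internal one, and the two share two edges. So the decoration is 2-edge-connected.

Dropping the index $n$, the renormalization map of [1] reads, for real $\theta$,
$$A'=h^{1/2}A^3+h^{-1/2}B^3,\qquad B'=h^{1/2}AB^2+h^{-1/2}B\bar B^2 .$$
It follows that $\rho'\le\rho^2(1+\rho)/(1-\rho^3)$. In particular $\rho'\le\rho/2$ whenever $\rho\le1/3$.

The roots $x_j$ of $A+3Bx+3\bar Bx^2+\bar Ax^3$ lie on the unit circle, so the formula for the discriminant gives
$$(|A|^2-|B|^2)^2-4|\bar AB-\bar B^2|^2=\frac{|A|^4}{27}\prod_{i<j}|x_i-x_j|^2\ge0 .$$
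Every interval with $\Delta_I\alpha_n\ge2\pi$ contains a point where $h^{-1}=-A/\bar A$. At that point,
$$\rho'=\frac{|B|\,|\bar AB-\bar B^2|}{|A^2\bar A-B^3|}\le\frac{\rho(1-\rho^2)}{2(1-\rho^3)}=\frac{\rho+\rho^2}{2(1+\rho+\rho^2)}\le\frac13 .$$
This proves (H), and hence Theorem 1 for the spider web.

## 5. Sierpinski gasket

Here $d=m=3$. Each external vertex lies in only one edge, so Proposition 2.3 does not apply. Zero temperature turns out to be neutral rather than attracting.

### 5.1. Renormalization map

Put $X_n(\sigma)=h^{(\sigma_1+\sigma_2+\sigma_3)/4}z_n(\sigma)$. Then $X_{n+1}=F(X_n)$, where
$$F(X)(\sigma)=\sum_{s\in\{\pm1\}^3}X(\sigma_1,s_2,s_3)\,X(s_1,\sigma_2,s_3)\,X(s_1,s_2,\sigma_3).$$
Regard $X$ as a symmetric trilinear form on $\mathbb C^2$, and use the basis $f_\pm(\sigma)=e^{\pm i\pi\sigma/4}$. Evaluating $X$ on three copies of $f_++uf_-$ gives a real cubic
$$a_0+3a_1u+3a_2u^2+a_3u^3 .$$
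In this basis, summation over a spin becomes the pairing $\langle W,W'\rangle=\frac12(W_+W'_-+W_-W'_+)$. Consequently $F$ has non-negative coefficients in $a_0,\dots,a_3$, and it commutes with positive *scalings* of $u$.

The substitution $x=(u-i)/(1-iu)$ maps $\mathbb{RP}^1$ onto the unit circle, preserves orientation, and maps $u<0$ to $\operatorname{Re}x<0$. It sends the roots $u_j$ of the cubic of $X_n$ to the points $e^{i(\omega_j+\theta/2)}$. These roots are therefore real and distinct, and they advance with positive speed as $\theta$ increases.

Let $\mathscr M$ be the manifold of real cubics with three distinct roots in $\mathbb{RP}^1$, taken up to a scalar factor. Since $\mathrm{PSL}_2(\mathbb R)$ acts transitively on $\mathscr M$, each such cubic can be written as
$$\operatorname{Re}(W_++uW_-)^3,\qquad W_\pm=\lambda^{\pm1}e^{i(\psi/3\pm\gamma)/2},\qquad\lambda>0,\quad 0<\gamma<\pi .$$
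The quotient $W_+/W_-$ determines the centre of the ideal triangle spanned by the roots, and $\psi$ its rotation about that centre. Thus $(\lambda,\psi\bmod2\pi,\gamma)$ are coordinates on $\mathscr M$, and scalings change only $\lambda$. Explicitly,
$$a_j=\lambda^{3-2j}\cos\frac{\psi+(3-2j)\gamma}{2}. \tag{4}$$
Put $t=\cos\gamma$. Then $\langle W,W\rangle=e^{i\psi/3}$ and $\langle W,\bar W\rangle=t$.

Apply $F$ to $W^{\otimes3}+\bar W^{\otimes3}$ and set $V=e^{i\psi/3}W$. Identifying $V$ with $V_++uV_-$, we obtain the cubic
$$V^3+3t^2(V^2\bar V+V\bar V^2)+\bar V^3=\frac{2\operatorname{Re}(V+\kappa\bar V)^3}{1+\kappa^3},$$
where $\kappa\in[0,1)$ solves $\kappa/(1-\kappa+\kappa^2)=t^2$. This identity is the classical star–triangle relation.

The vector $W'=V+\kappa\bar V$ satisfies $\operatorname{Im}(W'_+\bar W'_-)=(1-\kappa^2)\sin\gamma>0$. Hence $F$ maps $\mathscr M$ analytically to itself, and
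$$\psi'=3\psi+3\operatorname{Arg}D,\qquad t'=\frac{t(1+\kappa^2)+2\kappa\cos\psi}{|D|},\qquad D=1+2\kappa te^{-i\psi}+\kappa^2e^{-2i\psi}. \tag{5}$$
Here $D$ is a product of two numbers with positive real part, so its principal argument is analytic. Eliminating $\kappa$ gives
$$\cot\gamma'=\frac{t\,(1+t^2+2t\cos\psi)}{(1-t^2)\sqrt{1+3t^2}}. \tag{6}$$
In particular, the sign of $t$ is preserved.

The initial tensor $X_0$ has the same star–triangle form, with $V_\pm=e^{i(\theta\pm\pi)/4}$ and with $\zeta^{-2}$ in place of $t^2$. For the corresponding $\kappa_0\in(0,1)$,
$$\psi_0=\frac{3\theta}2+3\operatorname{Arg}(1+\kappa_0^2e^{-i\theta}),\qquad t_0=\frac{2\kappa_0\cos(\theta/2)}{|1+\kappa_0^2e^{-i\theta}|}.$$
Define $\psi_n(\theta)\in\mathbb R$ and $t_n(\theta)$ by iterating (5). Then $t_n>0$ on $(-\pi,\pi)$ and $\psi_n(\pm\pi)=\pm3^{n+1}\pi/2$. From now on we work in $\{t\ge0\}$.

To relate $\psi_n$ to the zeros, let $\Omega$ be the sum of the arguments of the three roots in the coordinate $x$. Let $(w_1,w_2)$ be the components of $W$ in the original spin basis. Then $|w_2|<|w_1|$ and $\langle W,W\rangle=w_1^2+w_2^2$. Also $X(+,+,+)$ is a real multiple of $w_1^3+\bar w_2^3$, and $\Omega=2\arg X(+,+,+)+\text{const}$. Along any path, therefore,
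$$\psi-\Omega=3\operatorname{Arg}\big(1+(w_2/w_1)^2\big)-2\operatorname{Arg}\big(1+(\bar w_2/w_1)^3\big)+\text{const}. \tag{7}$$
The right side is bounded. Its differential vanishes where $w_2=0$, that is, at $(\lambda,t)=(1,0)$. These are the zero-temperature weights, for which $B=0$.

By (1) and (7), $\psi_n-2\alpha_n$ is uniformly bounded. Hence
$$\Psi:=\lim_{n\to\infty}3^{-n}\psi_n=2\alpha,\qquad \mu(I)=\frac{\Delta_I\Psi}{3\pi}.$$

### 5.2. Gaps

Let $U$ be the set of cubics whose three roots are negative and finite. Equivalently, $a_0,\dots,a_3$ are non-zero and have the same sign. It follows that $F(U)\subset U$.

The four angles in (4) form an arithmetic progression with centre $\psi/2$ and step $\gamma\le\pi/2$. Hence $U$ lifts to the disjoint union of the connected sets
$$U_j=\{|\psi-2\pi j|+3\gamma<\pi\},\qquad j\in\mathbb Z .$$
In particular $t>1/2$ on $U$. The four angles span less than $2\pi$, so the signs of the $a_j$ cannot alternate. Thus the three roots are never all positive.

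The lines $\psi\equiv0$ and $\psi\equiv\pi \pmod{2\pi}$ are invariant, with $\psi'=3\psi$. On them,
$$t'=\frac{t(1+t)}{1-t+2t^2}\quad(\psi\equiv0),\qquad t'=\frac{t(1-t)}{1+t+2t^2}\quad(\psi\equiv\pi). \tag{8}$$
The first formula is the zero-field recursion of [8]. On that line every orbit with $t>0$ increases to $t=1$, and so enters $U$. On the second line, $1/t'\ge1/t+1$.

By connectedness, $F(U_j)\subset U_{3j}$. So $X_n(\theta)\in U_j$ implies $\Psi(\theta)=2\pi j/3^n$. Therefore $\Sigma$ is contained in the closed set
$$K=\{\theta:X_n(\theta)\notin U\text{ for all }n\}.$$

Conversely, let $|2\pi j/3^n|<3\pi/2$. The intermediate value theorem gives $\theta\in(-\pi,\pi)$ with $\psi_n(\theta)=2\pi j$. The orbit of this point enters $U$, so $\Psi$ equals $2\pi j/3^n$ on an open interval. These values are dense in the range of the continuous monotone function $\Psi$. Hence $\Sigma$ is a Cantor set, and every label in Theorem 2(1) occurs.

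The main analytic step is proved in the appendix.

**Proposition 5.1.** *There is a Borel set $G\subset K$ with $\mu(G)=1$ and $|K\setminus G|=0$. On $G$, the measure $\mu$ is equivalent to Lebesgue measure, $t_n\to0$, and $\psi_n-3^n\Psi\to0$.*

Since $\mu(G\setminus\Sigma)=0$, the sets $G$, $\Sigma$ and $K$ agree up to Lebesgue null sets. This proves Theorem 2(2) and completes Theorem 1. It also shows that every gap of $\Sigma$ contains a point outside $K$. So there are no other labels, and Theorem 2(1) follows.

### 5.3. Length of the support

Let $\nu_n(\theta)$ be the number of negative roots of the cubic of $X_n(\theta)$. The following sum rule is analogous to the trace formulas for the spectral shift function [14].

**Lemma 5.2.** *For every $n$,*
$$\int_{-\pi}^{\pi}\Big(\nu_n(\theta)-\frac32\Big)\cos\frac\theta2\,d\theta=6\zeta^{-2}.$$

*Proof.* Put $y=h^{-1/2}$ and write $p_n(\theta,xy)/A_n=\prod_{j=1}^3(1-v_jx)$. The left side is holomorphic for $|y|\le1$, and (LY) gives $|v_j|\le|y|$. Hence
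$$H(y)=\sum_j\operatorname{Log}\frac{1-iv_j}{1+iv_j}$$
is holomorphic and odd in the unit disc, and has bounded imaginary part.

Each corner of $\Gamma_n$ has two bonds, so $B_n/A_n=\zeta^{-2}$ at $y=0$. Thus $H(y)=6i\zeta^{-2}y+O(y^3)$.

For $|v|=1$, $v\ne\pm i$, the argument of $(1-iv)/(1+iv)$ is $-\frac\pi2\operatorname{sgn}\operatorname{Re}v$. Therefore $\operatorname{Im}H(e^{-i\theta/2})=\pi(\nu_n(\theta)-3/2)$ almost everywhere. The first Fourier coefficient gives
$$\int_{-\pi}^{\pi}\operatorname{Im}H(e^{-i\phi})\cos\phi\,d\phi=6\pi\zeta^{-2}.$$
Since $H$ is odd, half of this comes from $|\phi|<\pi/2$. Substitute $\phi=\theta/2$. ∎

Now let $n\to\infty$. Outside $K$ we have $\nu_n=3$ eventually. Almost everywhere on $G$ we have $\nu_n\in\{1,2\}$, with $\nu_n=1$ exactly when $a_0a_3>0$. By (4),
$$\nu_n-\tfrac32=-\tfrac12\operatorname{sgn}(\cos\psi_n+\cos3\gamma_n)=-\tfrac12\operatorname{sgn}\big(\cos(3^n\Psi)+o(1)\big).$$
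By Proposition 5.1, the image under $\Psi$ of the measure $\mathbf 1_G\cos(\theta/2)\,d\theta$ is absolutely continuous. By the Riemann–Lebesgue lemma, $3^n\Psi \bmod 2\pi$ becomes uniformly distributed under this measure. The contribution of $G$ to Lemma 5.2 therefore tends to zero, and
$$\frac32\int_{[-\pi,\pi]\setminus\Sigma}\cos\frac\theta2\,d\theta=6\zeta^{-2}.$$
The integral of $\cos(\theta/2)$ over $[-\pi,\pi]$ is $4$, so Theorem 2(3) follows.

## Appendix A. Dynamics of the gasket map

### A.1. Expansion and distortion

**Lemma A.1.** *Each root of $F(X)$ has strictly positive derivative with respect to each root of $X\in\mathscr M$.*

*Proof.* Formulas are read in homogeneous coordinates when a point is infinite. The cubic of $F(X)$, evaluated at $y$, is
$$\tfrac14s_1(s_1^2+3s_0s_2),\qquad s_j=a_j+a_{j+1}y .$$
Its differential is proportional to
$$s_1s_2\,\delta s_0+(s_1^2+s_0s_2)\,\delta s_1+s_0s_1\,\delta s_2 .$$
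At a root $y$ this form is non-zero, because the root is simple. Moreover, either $s_1=0$ or $s_0s_2<0$. In both cases the form is proportional to $\delta s_0+(v_1+v_2)\delta s_1+v_1v_2\,\delta s_2$, with distinct $v_1,v_2\in\mathbb{RP}^1$. By Euler's identity it vanishes on $(s_0,s_1,s_2)$.

To first order, then, $y$ moves as the solution of $X[y,v_1,v_2]=0$ with $v_1,v_2$ fixed. Here the brackets denote the polar form of the cubic. This equation is projectively covariant. After an orientation-preserving change of coordinate we may assume $\{v_1,v_2\}=\{0,\infty\}$, and the equation becomes
$$y=\frac{u_1u_2+u_1u_3+u_2u_3}{u_1+u_2+u_3}.$$
This is a Möbius function of $u_1$ with determinant $u_2^2+u_2u_3+u_3^2>0$. ∎

Give $\mathscr M$ the scale-invariant metric $(d\lambda/\lambda)^2+d\psi^2+d\gamma^2$. At each point, take the frame of three unit vectors each of which advances one root. Call a tangent vector *positive* if its three components are positive. In these frames $DF$ is a matrix with positive entries. Up to relabelling, the entries are smooth functions of $(\psi,\gamma)$ alone.

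Outside $U$, either $t\le1/2$ or $\cos\psi\le3t-4t^3$. In the second case the numerator in (6) is at most $t(1-t^2)(1+8t^2)$. In both cases $\cot\gamma'\le9$. We can therefore choose $t_*<1$, with $t_*\ge\max t_0$, such that $F$ maps the complement of $U$ into $\{t\le t_*\}$. The set
$$\mathscr C=\{0\le t\le t_*\}\setminus U$$
is compact modulo scalings. If $X_n\notin U$, then $X_0,\dots,X_n\in\mathscr C$.

**Lemma A.2.** *There are $\Lambda>1$ and a closed $\epsilon$-neighbourhood $\mathscr N$ of $\mathscr C$ with the following properties.*

(a) *If $X_0(\theta),\dots,X_n(\theta)\in\mathscr N$, then $|\dot X_j|\le C\Lambda^{j-n}|\dot X_n|$ for $j\le n$.*

(b) *If this hypothesis holds on an interval $I$ and the curve $X_n|_I$ has length at most $L$, then $\sup_I|\dot X_n|\le C(L)\inf_I|\dot X_n|$.*

*Proof.* Fix a neighbourhood of $\mathscr C$ that is compact modulo scalings. Let $\mathscr K$ be the cone of positive vectors with $\xi_i/\xi_j\le C_1$ for all $i,j$. For large $C_1$ it contains $\dot X_0$ and the $DF$-image of every positive vector based in this neighbourhood.

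Let $Y=\sum_ju_j\,\partial/\partial u_j$ generate the scalings, so that $DF\,Y=Y$. Its component $Y_j$ has the sign of $u_j$ and vanishes at $u_j=0,\infty$. Thus $Y\ne0$, and on $\mathscr C$ neither $Y$ nor $-Y$ is positive. For positive $\xi$ put
$$[\xi]=\min_j\xi_j/|Y_j| .$$
This quantity is continuous, and is comparable with $|\xi|$ on $\mathscr K$.

Suppose $[\xi]=1$ at a point of $\mathscr C$. The vectors $\xi\pm Y$ are non-zero and have non-negative components. By Lemma A.1 their images are positive, which means $[DF\xi]>1$. By compactness, $[DF\xi]\ge\Lambda[\xi]$ for $\xi\in\mathscr K$ over a small neighbourhood $\mathscr N$. This proves (a).

For (b), the lengths of the curves $X_j|_I$, $j\le n$, sum to at most $CL$. The logarithms of the entries of $DF$ are Lipschitz along curves in $\mathscr N$. All entries are positive, so corresponding entries of $DF^n$ at two points of $X_0(I)$ have ratio at most $e^{CL}$. Finally, the components of $\dot X_0$ are bounded above and below. ∎

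**Lemma A.3.** *For Lebesgue almost every $\theta\in K$, $t_n(\theta)\to0$.*

*Proof.* First consider a curve in $\mathscr C$, tangent to $\mathscr K$, along which no root equals $0$ or $\infty$. We claim that its length is bounded. Near any of its points, after scaling to $\lambda=1$, every root advances at a spherical speed bounded below. Hence $\log|u_j/\lambda^2|$ is bounded at points whose arclength distance from both ends is at least $1$. Two of the roots have opposite signs, say $u_1>0>u_2$. The function $\log|u_1/u_2|$ grows at rate at least $2[\xi]\ge c|\xi|$, where $\xi$ is the tangent vector. This proves the claim.

Along a long curve in $\mathscr C$ tangent to $\mathscr K$, the roots therefore pass many times through $0$ and $\infty$. They move monotonically, so $\Omega$ has a large increment. By (7), every sufficiently long such curve meets $\psi\equiv0$.

Now let $\theta_0\in(-\pi,\pi)$ be a density point of $K$. Suppose that $t_n(\theta_0)$ stays away from $0$ along a subsequence. Let $I_n=[\theta_0,\theta_n]$ be maximal such that all the curves $X_j|_{I_n}$, $j\le n$, have length at most $\epsilon$. These curves lie in $\mathscr N$. By Lemma A.2, $|I_n|\to0$, the length of $X_n|_{I_n}$ lies in $[c,\epsilon]$ for large $n$, and its speed varies by a bounded factor.

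Reparametrize $I_n$ affinely by $[0,1]$ and scale the starting point to $\lambda=1$. A further subsequence of the curves converges to a Lipschitz curve $\Xi$. Its derivative is almost everywhere a non-zero vector of $\mathscr K$. After shortening $\Xi$, we may assume $t>0$ on it.

Since $\theta_0$ is a density point of $K$ and $\mathscr C$ is closed, every iterate $F^k\Xi$ lies in $\mathscr C$. The lengths of these iterates tend to infinity, by the expansion of $[\,\cdot\,]$. So one of them contains a point with $\psi\equiv0$ and $t>0$. By (8) that point later enters $U$, a contradiction. ∎

### A.2. Random walk near zero temperature

Fix $\delta>0$ and work in $I_\delta=[-\pi+\delta,\pi-\delta]$. Constants may now depend on $\delta$. Put $R=1/t$. Since $\kappa=t^2+O(t^4)$, equation (5) gives
$$\psi'=3\psi+t^3g_1,\qquad R'=R-2\cos\psi+\frac{4\cos^2\psi}{R}+t^2g_2, \tag{9}$$
where $g_1,g_2$ are smooth functions of $(\psi,t)$, periodic in $\psi$, for $0\le t<1$.

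Suppose that $R_n(\theta)$ is large. Then $X_n\notin U$, so Lemma A.2(a) applies. Since $R'-R$ is smooth on $\mathscr C$,
$$|\dot R_n|\le|\dot R_0|+C\sum_{j<n}|\dot X_j|\le C|\dot X_n| .$$
By (7), $d\psi=d\Omega$ at $(\lambda,t)=(1,0)$. By scale invariance and compactness, $d\psi(\xi)\ge c|\xi|$ for positive $\xi$ when $t$ is small. We obtain, whenever $R_n$ is large,
$$|\dot R_n|+|\dot X_n|\le C\dot\psi_n,\qquad \dot\psi_{n+1}=(3+O(t_n^3))\,\dot\psi_n . \tag{10}$$
Moreover, $|\psi'-3\psi|\le Ct^3$ everywhere, and $R_{n+j}\ge R_n/2$ for $j\le R_n/6$. Summing gives
$$|3^n\Psi-\psi_n|\le C\sum_{j\ge0}3^{-j}t_{n+j}^3\le CR_n^{-3}. \tag{11}$$

A *cell of level $n$* is an interval $\{2\pi j<3^n\Psi<2\pi(j+1)\}$ contained in $I_\delta$. It has $\mu$-mass $2\cdot3^{-n-1}$ and splits, up to a $\mu$-null set, into three cells of level $n+1$. Conditionally on a cell, $3^n\Psi\bmod2\pi$ is uniformly distributed under $\mu$.

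The oscillation of $\psi_n$ on a cell $I$ of level $n$ is bounded. If $R_n$ is large at one point of $I$, then (10) and continuity show that the oscillation of $R_n$ on $I$ is bounded too. In that case (10), (11) and Lemma A.2(b) give
$$\dot\psi_n\asymp1/|I|\quad\text{on }I, \tag{12}$$
where $\asymp$ means that the ratio lies between two positive constants.

By (9), the sequence $R_n$ resembles a random walk with step variance $2$ and drift $2/R$. Such a walk is transient. We prove the corresponding statement here with a Lyapunov function, following Lamperti [15].

**Lemma A.4.** *There is $R^{**}$ with the following property. Every cell $I$ of level $n$ on which $\sup R_n\ge R^{**}$ contains a Borel set $G_I$ with $\mu(G_I)\ge\mu(I)/2$ and $|G_I|\ge c|I|$. On $G_I$, $t_j\to0$ and $\mu$ is equivalent to Lebesgue measure.*

*Proof.* Fix an integer $k$. Consider a cell of level $n$ on which $\bar R=\inf R_n$ is large compared with $k$. Let $\mathbb E$ denote expectation under $\mu$ conditioned on this cell. Put $c_j=\cos(3^{n+j}\Psi)$ and $S=\sum_{j=0}^{k-1}c_j$. By (9) and (11),
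$$R_{n+k}-R_n=-2S+\frac4{\bar R}\sum_{j=0}^{k-1}c_j^2+O_k(\bar R^{-2}).$$
Taylor's formula then gives
$$R_{n+k}^{-1/2}-R_n^{-1/2}=R_n^{-3/2}S+\bar R^{-5/2}\Big(\frac32S^2-2\sum_{j=0}^{k-1}c_j^2\Big)+O_k(\bar R^{-7/2}).$$
By orthogonality, $\mathbb ES=0$ and $\mathbb ES^2=\mathbb E\sum c_j^2=k/2$. Also $R_n^{-3/2}=\bar R^{-3/2}+O(\bar R^{-5/2})$, with a constant independent of $k$. The expectation of the right side is therefore
$$\bar R^{-5/2}\big(-k/4+O(\sqrt k)\big)+O_k(\bar R^{-7/2}).$$
Choose $k$ large, and then $R^*$ large. On every cell with $\inf R_n\ge R^*$ we obtain
$$\mathbb E\big(R_{n+k}^{-1/2}-R_n^{-1/2}\big)\le-\mathbb E\,R_n^{-5/2}. \tag{13}$$

Now condition $\mu$ on the given cell $I$, and discard the null set of points that do not lie in a cell of every later level. Let $\tau$ be the first $i\ge0$ for which $\inf R_{n+ik}<R^*$ on the cell of level $n+ik$ containing the point. By the oscillation bound, $R_{n+\tau k}\le2R^*$ when $\tau$ is finite. Summing (13) up to time $\tau$ and using Fatou's lemma yields
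$$(2R^*)^{-1/2}\,\mathbb P(\tau<\infty)+\mathbb E\sum_{i<\tau}R_{n+ik}^{-5/2}\le(R^{**}-C)^{-1/2}.$$
Within each block of $k$ steps, $R$ changes by at most $3k$. So for large $R^{**}$, Markov's inequality shows that
$$G_I=\Big\{\tau=\infty,\ \sum_{j\ge n}t_j^3\le1\Big\}$$
has conditional probability at least $1/2$.

Let $I'$ be a cell of level $N\ge n$ that meets $G_I$. At a point of $I'\cap G_I$, (10) gives $\dot\psi_N\asymp3^{N-n}\dot\psi_n$. Applying (12) to $I$ and $I'$, we get
$$\frac{|I'|}{|I|}\asymp3^{n-N}=\frac{\mu(I')}{\mu(I)} .$$
In particular these cells shrink to points. Any subset of $G_I$ can thus be covered by disjoint cells of this kind inside any of its open neighbourhoods. By outer regularity, $|E|/|I|\asymp\mu(E)/\mu(I)$ for all Borel sets $E\subset G_I$. ∎

### A.3. Proof of Proposition 5.1

Let $G$ be the union of the countably many sets $G_I$ obtained for $\delta=1,\frac12,\frac13,\dots$. On $G$ the two measures are equivalent and $t_n\to0$. Hence $G\subset K$, and $\psi_n-3^n\Psi\to0$ on $G$ by (11).

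To prove $\mu(G)=1$, let $I\subset I_\delta$ be an interval with $\mu(I)=L3^{-n}$ and $L$ large. Its middle third contains a point $\theta_*$ with $\psi_n(\theta_*)\equiv\pi$. Put $N=n+\lceil R^{**}\rceil$. By (8), $R_N(\theta_*)\ge R^{**}$, and $3^N\Psi(\theta_*)$ is an odd multiple of $\pi$. So $\theta_*$ lies in a cell of level $N$, contained in $I$, to which Lemma A.4 applies. Thus $\mu(G\cap I)\ge c3^{-n}$, and (D) gives $\mu(I_\delta\setminus G)=0$. Since $\mu$ has no atoms, letting $\delta\to0$ gives $\mu(G)=1$.

Finally, let $\theta_0\in(-\pi,\pi)$ satisfy $t_n(\theta_0)\to0$, and choose $\delta$ with $\theta_0$ in the interior of $I_\delta$. Let $J_n\subset I_\delta$ be the maximal interval around $\theta_0$ on which $|\psi_n-\psi_n(\theta_0)|\le3\pi$. By (10), $R_n\to\infty$ uniformly on $J_n$. By Lemma A.2, $|J_n|\to0$ and $\dot\psi_n$ varies on $J_n$ by a bounded factor. By (11), for large $n$ the interval $J_n$ contains a cell of level $n$ and of comparable length. Lemma A.4 then gives $|G\cap J_n|\ge c|J_n|$.

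Hence $\theta_0$ is not a density point of $K\setminus G$. By Lemma A.3 this applies to almost every point of $K$, so $|K\setminus G|=0$. ∎
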